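\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\mathop{\mathbb{{}E}}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lspec}{\lambda_{\mathrm{spec}}}
\let\epsilon=\varepsilon

\begin{document}

\title[Perfect simulation beyond the spectral threshold]{Perfect simulation of hard disks and hard spheres\\ beyond the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a perfect sampler for the hard disks model that takes $O(\log n)$ rounds and total time $O(n)$ at every intensity $\lambda\leq2.2$, where $n$ is the expected number of disks. Guo and Jerrum proved such a guarantee for $\lambda<0.21027$, and the best bound known for any efficient sampler was the spectral threshold $1.889+$ of G\"obel et al. We pass the spectral threshold in every dimension $d\geq2$. For large $d$ the gain is exponential: the bound on $2^d\lambda$ rises from $(1.3591+)^{d/2}$ to $(1.3871+)^{d/2}$. We also show that the original algorithm of Guo and Jerrum terminates rapidly for $\lambda<0.3107$.
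\end{abstract}

\maketitle

\section{Introduction}

The \emph{hard spheres model} describes a gas of balls of radius $r$ that may not overlap. In its grand canonical form, the centres are a Poisson point process on $[0,1]^d$ of intensity $\lambda/(v_dr^d)$, conditioned on all distances being at least $2r$. Here $v_d$ is the volume of the unit ball. The case $d=2$ is the \emph{hard disks model}. We keep $d$ and $\lambda$ fixed and let $r\to0$, so that the expected number of balls has order $r^{-d}$.

Guo and Jerrum~\cite{GJ} showed that partial rejection sampling~\cite{GJL} draws an exact sample of hard disks in $O(\log r^{-1})$ rounds and time $O(r^{-2})$ when $\lambda<0.21027$. Our aim is to obtain the same guarantee at much higher intensities. The range to beat is due to G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS}. They prove strong spatial mixing below a \emph{spectral threshold} $\lspec(d)$, defined in Section~\ref{sec:alg}, which satisfies
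\[
\lspec(2)=1.889+,\qquad \lspec(d)=2^{-d}\big(e/2+o(1)\big)^{d/2}.
\]
Together with the algorithm of Anand, G\"obel, Pappik and Perkins~\cite{AGPP}, this gives a sequential linear-time perfect sampler for $\lambda<\lspec(d)$. We know of no efficient sampler, exact or approximate, that has been proved to work at a larger intensity.

We use Algorithm~\ref{alg:main} below, a parallel form of the sampler of~\cite{AGPP}. It has two parameters, $\ell$ and $\epsilon$, which we call \emph{admissible} if the acceptance probability in the algorithm never exceeds~$1$.

\begin{theorem}\label{thm:correct}
With admissible parameters, and conditional on halting, the output of Algorithm~\ref{alg:main} has exactly the hard spheres distribution.
\end{theorem}

This is proved in Section~\ref{sec:correct}. The main question is how large $\lambda$ can be.

\begin{theorem}\label{thm:disks}
Let $d=2$ and fix $\lambda\leq2.2$. There are admissible parameters, independent of $r$, for which Algorithm~\ref{alg:main} takes $O(\log r^{-1})$ rounds and total time $O(r^{-2})$ in expectation.
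\end{theorem}

The proof occupies Section~\ref{sec:runtime}. In higher dimensions we obtain the following, proved in Section~\ref{sec:high}. Put
\[
\beta^*=\frac{2(2-\ln2)}{e\ln2}=1.3871+,\qquad\text{to be compared with}\qquad \frac e2=1.3591+.
\]

\begin{theorem}\label{thm:spheres}
The conclusion of Theorem~\ref{thm:disks}, with total time $O(r^{-d})$, holds in each of the following cases:
\begin{enumerate}
\item[(a)] $d\geq2$ and $\lambda\leq(1+c_d)\lspec(d)$, for some constant $c_d>0$;
\item[(b)] $\lambda\leq2^{-d}\beta^{d/2}$, where $\beta<\beta^*$ is fixed and $d\geq d_0(\beta)$.
\end{enumerate}
\end{theorem}

So the spectral threshold is not a barrier, even on the exponential scale. The same arguments show that the infinite-volume Gibbs measure is unique in these ranges.

The algorithm of Guo and Jerrum is much simpler than ours, so its own range is of interest. Wellens~\cite{Wel} raised the constant in the plane to $0.2344+$, and in $d$ dimensions the bound of~\cite{GJ} is $2^{-(d+1/2)}$. We improve both in Section~\ref{sec:prs}.

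\begin{theorem}\label{thm:prs}
For $d=2$ and fixed $\lambda<3\pi/(8\pi+3\sqrt3)=0.3107+$, the algorithm of~\cite{GJ} takes $O(\log r^{-1})$ rounds and total time $O(r^{-2})$ in expectation. The bound on rounds holds in every dimension when $\lambda\leq2^{-d}$.
\end{theorem}

Earlier guarantees for other samplers include $\lambda<2\cdot2^{-d}$, by Huber~\cite{Hub12}, and $\lambda<e2^{-d}$, by Michelen and Perkins~\cite{MP} for approximate sampling and in~\cite{AGPP} for exact sampling. The spectral threshold originates with Kondratiev, Kuna and Ohlerich~\cite{KKO}. They proved that the birth-and-death dynamics has a spectral gap below it, using a Bochner identity of the kind developed in~\cite{BCDP}. The passage from a gap to spatial mixing is due to~\cite{GJMPPS}, and the passage from spatial mixing to perfect sampling to Feng, Guo and Yin~\cite{FGY} and~\cite{AGPP}. We include short proofs of the versions we need, since we also want a bound on rounds.

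What is new in Theorems~\ref{thm:disks} and~\ref{thm:spheres} is the spectral gap. The bound of~\cite{KKO} discards a non-negative second-order term and then treats all of space as free of balls. In the plane we recover part of the discarded term. In high dimension we show that only an average over the free space matters, and we bound that average by an inequality for the heat flow of non-negative functions.

We do not claim that any of our bounds is optimal. The experiments in~\cite{GJ} suggest that their algorithm is fast up to $\lambda\approx0.5$, and this remains unproved. Theorem~\ref{thm:spheres} does not improve the order $d2^{-d}$ of the packing density shown to be attainable in~\cite{GJMPPS}. Finally, the constants hidden in the runtime of Algorithm~\ref{alg:main} are far too large for practical use.

\section{The sampling algorithm}\label{sec:alg}

Rescale space so that the exclusion distance is $1$. The unit cube becomes $\Lambda_0=[0,1/(2r)]^d$ and the intensity becomes
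\[
z=2^d\lambda/v_d.
\]
Write $D(x)$ for the open unit ball about $x$. Let $K$ denote both the indicator of $D(0)$ and the operator of convolution with it. We use the Fourier transform $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$ and put $\delta=-\min\hat K$, so that $0<\delta<v_d$. The spectral threshold is the value of $\lambda$ at which $z\delta=1$.

A \emph{region} is a bounded measurable subset of $\rset^d$. For a region $\Lambda$, let $\mu_\Lambda=\mu_{\Lambda,z}$ be the hard spheres distribution on $\Lambda$, and $Z(\Lambda)$ its partition function, in which the empty configuration has weight $1$. For a finite set $Y$ put $\Lambda^Y=\Lambda\setminus\bigcup_{y\in Y}D(y)$. If $\eta\sim\mu_\Lambda$, then $F=\Lambda^\eta$ is the \emph{free set}. Given $\eta\setminus A=Y$, the law of $\eta\cap A$ is $\mu_{(\Lambda\cap A)^Y}$. The probability that $\eta$ misses $A$ is
\[
\omega_\Lambda(A)=Z(\Lambda\setminus A)/Z(\Lambda)\geq e^{-z|A|},
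\]
and given this event $\eta$ has law $\mu_{\Lambda\setminus A}$. We shall often use the Georgii--Nguyen--Zessin identity
\begin{equation}\label{eq:gnz}
\Ex\sum_{x\in\eta}h(x,\eta-x)=z\Ex\int_Fh(x,\eta)\,dx .
\end{equation}

Assume $r\leq\frac12$ and divide $\Lambda_0$ into equal cubic \emph{cells} of side between $1$ and $2$. The distance between two cells is the $\ell_\infty$ distance between their indices. The \emph{colour} of a cell is its index modulo $2\ell+3$, where $\ell\geq1$ is an integer. We identify a set of cells with its union. The algorithm maintains a valid configuration $P$ and a set $U$ of unfinished cells.

\begin{algorithm}
\caption{Local resampling for the hard spheres model}\label{alg:main}
\begin{algorithmic}
\STATE $P\gets\emptyset$; \ $U\gets$ all cells
\WHILE{$U\neq\emptyset$}
\FORALL{cells $v\in U$ of the most frequent colour in $U$, in parallel}
\STATE $Q\gets v$ together with the cells outside $U$ within distance $\ell$ of $v$
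\STATE $\partial\gets$ the cells outside $U$ at distance $\ell+1$ from $v$
\STATE $W\gets P\cap(U\setminus v)$; \ $T\gets P\cap\partial$; \ $A\gets v\cup\bigcup_{x\in P\cap v}D(x)$
\STATE Accept with probability $\varphi=e^{-2\epsilon}\,\omega_{Q^W}(A)\big/\omega_{Q^{W\cup T}}(A)$
\IF{accepted}
\STATE Replace $P\cap Q$ by a sample from $\mu_{Q^{W\cup T}}$, and remove $v$ from $U$
\ELSE
\STATE $U\gets U\cup\partial$
\ENDIF
\ENDFOR
\ENDWHILE
\RETURN $P$
\end{algorithmic}
\end{algorithm}

A \emph{round} is one iteration of the while-loop. The update at $v$ involves only cells within distance $\ell+1$ of $v$. These neighbourhoods are disjoint within a round, so we may analyse the updates one at a time. As in~\cite{GJ}, arithmetic on reals and the generation of uniform and Poisson variables have unit cost.

\section{Correctness (Proof of Theorem~\ref{thm:correct})}\label{sec:correct}

The argument is that of~\cite{FGY,AGPP}. By the \emph{history} we mean the sequence of acceptances and rejections so far, which determines $U$.

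\begin{lemma}\label{lem:invariant}
After any number of updates, given the history and $P\cap U$, the set $P\setminus U$ has law $\mu_{(\Lambda_0\setminus U)^{P\cap U}}$.
\end{lemma}

\begin{proof}
Initially there is nothing to prove. Consider an update at $v$, and condition on the history and on $P\cap U$.

Rejection depends only on $P\cap(U\cup\partial)$ and on fresh randomness. After a rejection we condition on all of $P\cap(U\cup\partial)$, so the claim is preserved.

For acceptance, let $Y=P\setminus(U\cup Q)$, which contains $T$. Every cell adjacent to $v$ lies in $U\cup Q$, and every cell adjacent to $Q$ lies in $U\cup Q\cup\partial$. Hence the density of $Y$ with respect to the Poisson process is proportional to
\[
\one[Y\cup W\text{ is valid}]\;Z(Q^{W\cup T}\setminus A).
\]
Conditioning on acceptance multiplies this by $\varphi$. The numerator of $\varphi$ does not depend on $Y$, so the new density is proportional to $\one[Y\cup W\text{ is valid}]\,Z(Q^{W\cup T})$. This is the marginal density of $Y$ under $\mu_{(\Lambda_0\setminus(U\setminus v))^W}$, and the algorithm then fills $Q$ from the correct conditional law. The result does not depend on the old value of $P\cap v$, so the claim holds for $U\setminus v$.
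\end{proof}

The algorithm halts when $U=\emptyset$, an event determined by the history. Theorem~\ref{thm:correct} follows.

\section{Run-time analysis (Proof of Theorem~\ref{thm:disks})}\label{sec:runtime}

Until Lemma~\ref{lem:certificate} the dimension is arbitrary. For a bounded function $f$ of configurations in $\Lambda$, define $g=g_\eta\in L^2(\rset^d)$ by $g(x)=f(\eta+x)-f(\eta)$ for $x\in F$, and $g=0$ off $F$. The birth-and-death dynamics has generator and Dirichlet form
\[
\calL f(\eta)=\sum_{x\in\eta}\big(f(\eta-x)-f(\eta)\big)+z\int g,\qquad
\calE(f)=-\Ex[f\calL f]=z\Ex\|g\|^2 .
\]
The number of points in $\Lambda$ is bounded, so $\calL$ is a bounded self-adjoint operator on $L^2(\mu_\Lambda)$. Its kernel consists of the constants. Let $\gamma(z)$ be the largest number such that $\gamma(z)\Var f\leq\calE(f)$ for all regions $\Lambda$ and all $f$. We first show that $\gamma(z)>0$ is all we need.

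\begin{lemma}[cf.~\cite{GJMPPS}]\label{lem:decay}
Suppose $\gamma(z)>0$, and fix $V$. There are $C,c>0$ such that for all regions $\Lambda,A,A'$ with $|A|,|A'|\leq V$,
\[
\Big|\frac{\omega_{\Lambda\setminus A'}(A)}{\omega_\Lambda(A)}-1\Big|\leq Ce^{-c\dist(A,A')}.
\]
\end{lemma}

\begin{proof}
Let $f,f'$ be the indicators that $A,A'$ are empty, and let $R=\dist(A,A')>0$; for $R=0$ the bound is trivial. The left side is $|\Cov(f,f')|/(\Ex f\Ex f')$, and the denominator is at least $e^{-2zV}$.

Run the dynamics from $\eta$ by proposing points at rate $z$ per unit volume, accepting those that are free, and giving every point an exponential lifetime. With the same proposals and lifetimes, run a local copy in $N=\{x\in\Lambda:\dist(x,A)<R/2\}$ from $\eta\cap N$. If the copies treat a proposal in $N$ differently, then it is within distance $1$ either of $\Lambda\setminus N$ or of an earlier proposal in $N$ that they treat differently. So if they differ on $A$ at time $t$, there is a chain of $j=\lceil R/2\rceil$ proposals, starting in $A$, with decreasing times and steps shorter than $1$. For $t=R/(2e^2zv_d)$, the expected number of such chains is at most
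\[
z|A|(zv_d)^{j-1}t^j/j!\leq(V/v_d)e^{-R/2}.
\]
The same applies to $A'$, and the two local copies are independent given $\eta$. Therefore $e^{t\calL}(ff')-(e^{t\calL}f)(e^{t\calL}f')=O(e^{-R/2})$, uniformly in $\eta$. Taking expectations,
\[
|\Cov(f,f')|\leq|\Cov(e^{t\calL}f,e^{t\calL}f')|+O(e^{-R/2})\leq e^{-2\gamma(z)t}+O(e^{-R/2}).\qedhere
\]
\end{proof}

A boundary condition at distance about $R$ from $A$ removes $O(R^d)$ balls from the region, so its effect on $\omega(A)$ vanishes as $R\to\infty$. This gives the uniqueness mentioned in the introduction.

\begin{lemma}\label{lem:runtime}
If $\gamma(z)>0$, there are admissible parameters, independent of $r$, for which Algorithm~\ref{alg:main} takes $O(\log r^{-1})$ rounds and time $O(r^{-d})$ in expectation.
\end{lemma}

\begin{proof}
Put $M=(2\ell+3)^d$ and $\epsilon=1/(12M)$. In any update, $|A|\leq4^d$, the set $T$ has $O(\ell^d)$ points, and the unit balls about them are at distance at least $\ell-2$ from $A$. Remove these balls from $Q^W$ one at a time and apply Lemma~\ref{lem:decay}. For a large enough constant $\ell$ we obtain
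\[
e^{-3\epsilon}\leq\varphi\leq e^{-\epsilon}.
\]
So the parameters are admissible. An update changes the number $|U|$ of unfinished cells by at most $-(1-3\epsilon)+3\epsilon M\leq-\frac12$ in expectation, and a round has at least $|U|/M$ updates. After $t$ rounds, therefore, $\Ex|U|=O\big(r^{-d}(1-\frac1{2M})^t\big)$. This gives $O(\log r^{-1})$ rounds and $O(r^{-d})$ updates in expectation.

It remains to perform an update in constant expected time. We keep a list of the unfinished cells of each colour, and store $P$ by cells. Since $Q$ has bounded size, classical rejection samples $\mu_{Q^W}$ and $\mu_{Q^{W\cup T}}$ in constant expected time. This also supplies coins of bias $\alpha_1=e^{-2\epsilon}\omega_{Q^W}(A)$ and $\alpha_2=\omega_{Q^{W\cup T}}(A)$. We need one of bias $\varphi=\alpha_1/\alpha_2$, and following~\cite{AGPP} we use a Bernoulli factory.

Huber~\cite{Hub16} shows that if $2p\leq1-c$ for a known $c>0$, then a coin of bias $2p$ can be simulated with $O(1/c)$ expected tosses of a coin of unknown bias $p$. Apply this with $p=(1-\alpha_2+\alpha_1)/2$, noting that $\alpha_2-\alpha_1\geq(1-e^{-\epsilon})e^{-4^dz}$. Negating the result gives a coin of bias $\alpha_2-\alpha_1$. Now repeatedly choose one of the coins $\alpha_1$ and $\alpha_2-\alpha_1$ at random and toss it, until a head appears. The last coin chosen is the first with probability $\alpha_1/\alpha_2$, and the expected number of tosses is $2/\alpha_2=O(1)$.
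\end{proof}

We turn to the spectral gap. The case $\chi=\psi=0$ of the next lemma is the bound $\gamma(z)\geq1-z\delta$ of~\cite{KKO}.

\begin{lemma}\label{lem:bochner}
Let $\chi,\psi$ be real even Schwartz functions. Put $q=\chi*\chi$ and $p=\chi*\psi$, and assume $q(0)<1$. Define the functions
\[
m=K\cdot(1-q-2p),\qquad w=(1-K)\cdot\frac{p^2}{1-q},\qquad
\Gamma=\hat m-\hat\psi^2-\tfrac12\big(\hat w(0)+\hat w\big).
\]
Then $\gamma(z)\geq1-q(0)+z\inf_k\Gamma(k)$.
\end{lemma}

\begin{proof}
Given $f$, consider the signed measure
\[
\sigma=\sum_{x\in\eta}g_{\eta-x}(x)\,\delta_x-z\,g_\eta(x)\,dx,
\]
whose total mass is $-\calL f(\eta)$. Write $\iint^*$ for the integral over pairs $x,y\in F$ with $|x-y|\geq1$. For such a pair put
\[
a=g_\eta(x),\qquad a'=g_\eta(y),\qquad H=g_{\eta+y}(x)-a=g_{\eta+x}(y)-a'.
\]
We claim that for every bounded even continuous function $\phi$, evaluated at $x-y$ under $\iint^*$,
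\begin{align}
\Ex\langle\sigma,\phi*\sigma\rangle&=\phi(0)\calE(f)+z^2\Ex\langle g,(K\cdot\phi)*g\rangle+z^2\Ex{\iint}^*\phi H^2,\label{eq:ss}\\
\Ex\langle\sigma,\phi*g\rangle&=-z\Ex\langle g,(K\cdot\phi)*g\rangle+\frac z2\Ex{\iint}^*\phi H(a+a').\label{eq:sg}
\end{align}
To see this, expand and apply \eqref{eq:gnz} to each sum over $\eta$. In \eqref{eq:ss}, the diagonal of the double sum gives $\phi(0)\calE(f)$. Pairs at distance less than $1$ arise only when both factors come from the continuous part of $\sigma$. A pair at distance at least $1$ has weight
\[
(a+H)(a'+H)-a(a'+H)-a'(a+H)+aa'=H^2.
\]
In \eqref{eq:sg} such a pair has weight $(a+H)a'-aa'=Ha'$, which we symmetrise.

With $\phi=1$, identity \eqref{eq:ss} computes $\Ex(\calL f)^2$. Subtract from it the non-negative quantity $\Ex\|\chi*\sigma-z\,\psi*g\|^2$, computed from \eqref{eq:ss} with $\phi=q$ and \eqref{eq:sg} with $\phi=p$. This gives
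\begin{multline*}
\Ex(\calL f)^2\geq(1-q(0))\calE(f)+z^2\Ex\big[\langle g,m*g\rangle-\|\psi*g\|^2\big]\\
+z^2\Ex{\iint}^*\big[(1-q)H^2+pH(a+a')\big].
\end{multline*}
Since $q\leq q(0)<1$, the last integrand is at least $-w(a+a')^2/4$. Its integral is therefore at least $-\frac12\hat w(0)\|g\|^2-\frac12\langle g,w*g\rangle$. By Plancherel's theorem,
\[
\Ex(\calL f)^2\geq\big(1-q(0)+z\inf\Gamma\big)\calE(f),
\]
and the spectral theorem turns this into the stated gap.
\end{proof}

\begin{lemma}\label{lem:certificate}
If $d=2$ and $\lambda\leq2.2$, then $\gamma(z)>0$.
\end{lemma}

\begin{proof}
We have $z\leq8.8/\pi<2.8012$. All functions below are radial, and we write $k$ for $|k|$. Take
\[
\hat\psi(k)=\frac32\Big(1-\frac{k^2}{25}\Big)e^{-k^2/30},\qquad
\hat\chi(k)=\frac{4\pi}{15}\Big(1-\frac{k^2}5\Big)e^{-k^2/6}.
\]
With $t=\frac54|x|^2$ and $t'=\frac34|x|^2$, Fourier inversion gives
\[
p=\frac1{10}(1+t)^2e^{-t},\qquad q=\frac{4\pi}{1875}(13-6t'+9t'^2)e^{-t'}.
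\]
The function $q$ is positive and decreasing in $|x|$, with $q(0)<0.08713$ and $0.042<q<0.043$ at $|x|=1$. Thus $(1-q(0))/z>0.3258$, and
\[
\hat w(0)\leq\frac1{0.957}\cdot\frac\pi{125}\int_{5/4}^\infty(1+t)^4e^{-2t}dt<0.0775 .
\]
The Bessel function $J_0$ is at most $0.301$ on $[2,\infty)$, and $w$ is supported on $|x|\geq1$. So $\frac12(\hat w(0)+\hat w(k))<0.0505$ for $k\geq2$. By Lemma~\ref{lem:bochner}, it suffices to show that $\Gamma_0=\hat m-\hat\psi^2$ satisfies
\begin{equation}\label{eq:target}
\Gamma_0>-0.248\ \text{ on }[0,2],\qquad\Gamma_0>-0.275\ \text{ on }[2,\infty).
\end{equation}

On the unit disk expand $m=\sum_jm_j(1-|x|^2)^j$. To within $10^{-5}$, the coefficients $m_0,\ldots,m_7$ are
\[
0.66698,\ -0.05469,\ 0.07199,\ 0.03544,\ 0.00164,\ -0.00471,\ -0.00264,\ -0.00087,
\]
and $\sum_{j\geq8}|m_j|<0.0003$. By Sonine's integral,
\[
\hat m(k)=\sum_jm_jV_j(k),\qquad V_j(k)=2\pi\,2^jj!\,\frac{J_{j+1}(k)}{k^{j+1}},\qquad|V_j|\leq\frac\pi{j+1}.
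\]
Evaluating this series gives the following lower bounds on $\Gamma_0$.
\[
\begin{array}{c|cccccccc}
k&0&0.5&1&2&3&3.5&4&4.5\\
\Gamma_0&-.141&-.125&-.082&.009&-.014&-.076&-.152&-.221\\\hline
k&4.75&5&5.25&5.5&5.75&6&6.5&7\\
\Gamma_0&-.245&-.261&-.267&-.263&-.249&-.226&-.159&-.081
\end{array}
\]
To interpolate, note that $0\leq m\leq0.76$, so $|\hat m''|\leq0.76\,\pi/4<0.6$. Also $|\hat\psi|\leq1.5$ and $|\hat\psi''|\leq0.22$ everywhere, and $|\hat\psi|\leq0.32$ for $k\geq4$. Hence $\Gamma_0''\leq1.26$ everywhere and $\Gamma_0''\leq0.75$ for $k\geq4$. On an interval of length $h$, the function $\Gamma_0$ falls below its smaller endpoint value by at most $\frac18h^2\sup\Gamma_0''$. This proves \eqref{eq:target} on $[0,7]$. The closest cases are $-0.082-0.158$ on $[1,2]$ and $-0.267-0.006$ on $[5,5.5]$.

For $k\geq7$ we have $V_0(k)=2\pi J_1(k)/k>-0.13$. Using $|J_{j+1}|\leq1$ for $j\leq3$ and $|V_j|\leq\pi/5$ for $j\geq4$, we get $\sum_{j\geq1}|m_jV_j|<0.04$. So $\Gamma_0>-0.087-0.04-0.103>-0.275$.
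\end{proof}

Lemmas~\ref{lem:runtime} and~\ref{lem:certificate} together prove Theorem~\ref{thm:disks}.

\section{Three or more dimensions (Proof of Theorem~\ref{thm:spheres})}\label{sec:high}

By Lemma~\ref{lem:runtime} we need only show that $\gamma(z)>0$.

Part (a) follows by perturbation. Let $X$ be the compact set on which $\hat K=-\delta$. Choose $\rho>0$ such that $\hat K>0$ within distance $\rho$ of the origin and $\hat K<0$ within distance $\rho$ of $X$. Take $\psi\neq0$ with $\hat\psi$ supported in $|k|\leq\rho$ and $\hat\psi^2\leq\delta$, and put $\chi=\tau\psi$. In Lemma~\ref{lem:bochner} we have $q(0)=O(\tau^2)$ and, uniformly in $k$,
\[
\Gamma=\hat K-\hat\psi^2-2\tau(2\pi)^{-d}\,\hat K*\hat\psi^2+O(\tau^2).
\]
The function $\hat K-\hat\psi^2$ tends to $0$ at infinity and attains its minimum $-\delta$ only on $X$, where $\hat K*\hat\psi^2<0$. So $\inf\Gamma\geq-\delta+c\tau$ for some $c>0$ and all small $\tau>0$. Hence $\gamma(z)>0$ for all $z$ up to some value larger than $1/\delta$.

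Part (b) needs a different criterion, in which the free set is averaged. Its proof uses the thinning localisation of the field dynamics~\cite{CE} and the associated trickle-down equation~\cite{AKV,CCCYZ}. We carry an operator-valued bound through that equation, in the spirit of~\cite{ALO}. See~\cite{KVZ} for related methods in the continuum. Inequalities between operators are meant as quadratic forms.

\begin{lemma}\label{lem:trickle}
Let $S$ be a bounded self-adjoint operator on $L^2(\rset^d)$ with $S\geq\epsilon I$ and $S+K\geq\epsilon I$ for some $\epsilon>0$. Let $\nu$ be a Lipschitz function on $[0,z]$. Suppose that for all $0<s\leq z$, all regions $\Lambda$ and all $u\in L^2(\rset^d)$, under $\mu_{\Lambda,s}$,
\[
s\Ex\langle u\one_F,S(u\one_F)\rangle\leq\nu(s)\Ex\|u\one_F\|^2.
\]
Then $\gamma(z)\geq1-\int_0^z\nu(s)\,ds/s$.
\end{lemma}

\begin{proof}
Assume the integral is less than $1$. Fix a region and work with all its subregions $\Lambda$. Implied constants may depend on the fixed region, in which the number of points is bounded.

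Under $\mu_{\Lambda,s}$, let $\rho(x)=s\Pr(x\in F)$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\Lambda,\rho)$. Thus $(u,u)=s\Ex\|u\one_F\|^2$. Define self-adjoint operators $C$ and $N$ on this space by
\[
(u,Cu)=\Var\sum_{x\in\eta}u(x),\qquad(u,Nu)=s^2\Ex\langle u\one_F,S(u\one_F)\rangle.
\]
Then $\|C\|=O(1)$ and $\epsilon sI\leq N\leq\nu(s)I$. For a function $f$ of configurations put $Gf(x)=\Ex[f(\eta+x)\mid x\in F]-\Ex f$. By \eqref{eq:gnz}, $(Gf,u)=\Cov(f,\sum_{x\in\eta}u(x))$. So $C=GG^*$, and $(Gf,Gf)\leq\|C\|\Var f$.

Reveal each point of $\eta$ independently with small probability $\theta$, and let $\xi$ be the revealed set. Given $\xi$, the other points have law $\mu_{\Lambda^\xi,s'}$ with $s'=(1-\theta)s$, and their free set in $\Lambda^\xi$ is $F$. We claim that
\begin{equation}\label{eq:thin}
\Var f=\Ex\Var(f\mid\xi)+\theta\,(Gf,Gf)+O(\theta^2)\Var f .
\end{equation}
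Indeed, take $\Ex f=0$ and split $\Ex[\Ex(f\mid\xi)^2]$ according to $|\xi|$. The cases $|\xi|=0$ and $|\xi|\geq2$ each contribute $O(\theta^2)\Ex f^2$. By \eqref{eq:gnz}, the case $|\xi|=1$ contributes
\[
\theta\int\rho(x)\frac{\Ex[f(\eta+x)(1-\theta)^{|\eta|}\mid x\in F]^2}{\Ex[(1-\theta)^{|\eta|}\mid x\in F]}\,dx=\theta\,(Gf,Gf)+O(\theta^2)\Ex f^2.
\]

We now bound $C$ by $I+bN$, where the scalar $b$ depends only on $s$. For small $s$ the configuration is empty with probability $1-O(s)$. So, with $\|u\|$ the Lebesgue norm of $u$ supported in $\Lambda$,
\[
(u,Cu)=(u,u)-s^2\langle u,Ku\rangle+O(s^3)\|u\|^2,\qquad(u,Nu)=s^2\langle u,Su\rangle+O(s^3)\|u\|^2.
\]
As $S+K\geq\epsilon I$, we have $C\leq I+N$ at every sufficiently small intensity $s_0$. Fix such an $s_0$; constants may now depend on it.

Suppose that $C\leq I+b'N$ at intensity $s'\geq s_0$ in all subregions, with $b'=O(1)$. Apply this in $\Lambda^\xi$, average over $\xi$, and use \eqref{eq:thin} with $f=\sum_{x\in\eta}u(x)$. The forms $(u,u)$ and $(u,Nu)$ at intensity $s'$ average to $1-\theta$ and $(1-\theta)^2$ times those at intensity $s$. So at intensity $s$,
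\[
C-\theta C^2\leq R,\qquad\text{where}\quad R=(1-\theta)I+(1-\theta)^2b'N+O(\theta^2)I.
\]
Multiply the non-negative operator $R-C+\theta C^2$ on both sides by $I+\frac\theta2(R+C)$. This yields
\[
C\leq R+\theta R^2+O(\theta^2)I\leq I+b'N+\theta b'^2N^2+O(\theta^2)I.
\]
Since $N^2\leq\nu(s)N$ and $N\geq\epsilon s_0I$, we obtain $C\leq I+bN$ with $b=b'+\theta b'^2\nu(s)+O(\theta^2)$. This is an Euler scheme for the equation $s\,db/ds=b^2\nu$ with $b(s_0)=1$, whose solution
\[
b(s)=\Big(1-\int_{s_0}^s\nu(t)\frac{dt}t\Big)^{-1}
\]
is bounded on $[s_0,z]$. Letting $\theta\to0$ shows that $\|C\|\leq1+b(s)\nu(s)$ on that interval.

Finally, let $\calP(s)$ be the least constant with $\Var f\leq\calP(s)\calE(f)$ in all subregions at intensity $s$. The conditional Dirichlet form given $\xi$ averages to $(1-\theta)\calE(f)$. So \eqref{eq:thin} gives $\calP(s)\leq(1+\theta b(s)\nu(s)+O(\theta^2))\calP(s')$. Iterating and letting $\theta\to0$,
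\[
\calP(z)\leq\calP(s_0)\exp\int_{s_0}^zb(s)\nu(s)\frac{ds}s=\calP(s_0)\,b(z).
\]
By Lemma~\ref{lem:bochner}, $\calP(s_0)\leq1/(1-s_0\delta)$. Let $s_0\to0$. The resulting bound does not depend on the fixed region.
\end{proof}

To apply the criterion, we first show that on average the free set has few close pairs. The step of conditioning on the points outside a ball is borrowed from Jenssen, Joos and Perkins~\cite{JJP}.

\begin{lemma}\label{lem:degree}
Let $d$ be large and $sv_d\leq1.4^{d/2}$. For every region $\Lambda$ and every $u\geq0$ in $L^2(\rset^d)$, under $\mu_{\Lambda,s}$,
\[
s\Ex\langle u\one_F,K(u\one_F)\rangle\leq(4d+1)\Ex\|u\one_F\|^2.
\]
\end{lemma}

\begin{proof}
Let $T,T'$ be regions of volume at least $1/s$. We claim that independent uniform points of $T$ and $T'$ are within distance $1$ with probability at most $d^{-2}$. By the Riesz rearrangement inequality \cite[Theorem~3.7]{LL} we may replace $T,T'$ by balls of the same volumes about the origin. Their radii are at least $1.4^{-1/2}>0.84$. With probability $1-e^{-\Omega(d)}$, both points have norm at least $0.8$ and the cosine of their angle is at most $0.1$. Their squared distance is then at least $0.9\cdot1.28>1$, which proves the claim. By keeping only the configurations with $d$ points, we deduce that at intensity $s$,
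\begin{equation}\label{eq:Zbig}
s|T|\geq2d\quad\text{implies}\quad Z(T)\geq\frac{(2d)^d}{d!}\Big(1-\binom d2d^{-2}\Big)\geq2^{d-1}.
\end{equation}

Consider pairs $x,y\in F$ with $|x-y|<1$. Call $(x,y)$ \emph{heavy} if $s|(F\cap D(x))\setminus D(y)|\geq2d$, and \emph{light} if neither $(x,y)$ nor $(y,x)$ is heavy.

Fix $x\in F$. Let $T=F\cap D(x)$, and let $T'\subseteq T$ be the set of $y$ with $(x,y)$ light. If $s|T|>4d$, then each $y\in T'$ is within distance $1$ of more than half of $T$, so $s|T'|<1$ by the claim. In either case $s|T'|\leq4d$. Using $2u(x)u(y)\leq u(x)^2+u(y)^2$, we see that light pairs contribute at most $4d\Ex\|u\one_F\|^2$.

Now fix $x,y\in\Lambda$ with $|x-y|<1$. Condition on $y\in F$ and on $Y=\eta\setminus(D(x)\cup D(y))$. The remaining points have law $\mu_{T,s}$, where $T=(\Lambda^Y\cap D(x))\setminus D(y)$. If $x\in F$ there are no remaining points, and then $T=(F\cap D(x))\setminus D(y)$. So by \eqref{eq:Zbig}, the probability that $x,y\in F$ and $(x,y)$ is heavy is at most $2^{1-d}\Pr(y\in F)$. It is also at most $\Pr(x\in F)$, and hence at most
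\[
2^{(1-d)/2}\sqrt{\Pr(x\in F)\Pr(y\in F)}.
\]
Since $\|K\|=v_d$, the pairs that are not light contribute at most $2^{(3-d)/2}sv_d\Ex\|u\one_F\|^2$. The coefficient is less than $1$ for large $d$.
\end{proof}

It remains to find an operator $S$ that is small on sets with few close pairs. For this we use an inequality for the heat flow. The calculation is of the type introduced by Bakry and Ledoux~\cite{BL}; related estimates along Schr\"odinger bridges are given by Clerc, Conforti and Gentil~\cite{CCG}. Define the increasing function
\[
\Phi(x)=\int_0^x\frac{1+y^2}{1-y^2}\,dy=\ln\frac{1+x}{1-x}-x\qquad(0\leq x<1).
\]

\begin{lemma}\label{lem:heat}
Let $f\geq0$ with $\|f\|=1$, and let $t>0$. Put $h=\langle f,e^{t\Delta}f\rangle$ and $\kappa=\langle f,-\Delta e^{t\Delta}f\rangle/h$. Then $2\kappa t/d<1$ and
\[
h\leq\exp\big(-\tfrac d2\,\Phi(2\kappa t/d)\big).
\]
\end{lemma}

\begin{proof}
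Both $h$ and $\kappa$ are continuous in $f$, and $\Phi(x)\to\infty$ as $x\to1$. So we may assume that $f$ is a finite positive combination of translates of one Gaussian, which justifies the integrations by parts below. For $0\leq s\leq t$ let
\[
u_s=e^{s\Delta}f,\qquad L_s=\ln u_s,\qquad p_s=u_su_{t-s}/h,\qquad a(s)=\int p_s|\nabla L_s|^2 .
\]
Then $p_s=p_{t-s}$ is a probability density, and $\int p_s\nabla L_s\cdot\nabla L_{t-s}=\kappa$. It follows that
\begin{equation}\label{eq:afacts}
a(t/2)=\kappa,\qquad a(s)a(t-s)\geq\kappa^2,\qquad\int p_s\Delta L_s=-(a(s)+\kappa),
\end{equation}
the second by Cauchy--Schwarz and the third by parts. For a smooth function $\phi_s$ of polynomial growth,
\[
\frac d{ds}\int p_s\phi_s=\int p_s\big(\partial_s\phi_s-\Delta\phi_s-2\nabla L_s\cdot\nabla\phi_s\big).
\]
Recall that $\partial_sL_s=\Delta L_s+|\nabla L_s|^2$. With $\phi_s=L_s$ the right side is $-a(s)$. So by Jensen's inequality,
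\begin{equation}\label{eq:jensen}
\int_0^ta(s)\,ds=\int p_0\ln\frac f{u_t}\leq\ln\int\frac{p_0f}{u_t}=\ln\frac1h .
\end{equation}
With $\phi_s=|\nabla L_s|^2$ we get
\[
a'(s)=-2\int p_s\|\nabla^2L_s\|_{\mathrm{HS}}^2\leq-\frac2d\int p_s(\Delta L_s)^2\leq-\frac2d\,(a(s)+\kappa)^2 .
\]
Thus $1/(a+\kappa)$ increases at rate at least $2/d$. For $s\leq t/2$ put $y=4\kappa(t/2-s)/d$. Integrating from $s$ to $t/2$ gives $y<1$ and $a(s)\geq\kappa(1+y)/(1-y)$. The function $a+\kappa^2/a$ is increasing for $a\geq\kappa$, so \eqref{eq:afacts} gives
\[
a(s)+a(t-s)\geq2\kappa\,\frac{1+y^2}{1-y^2}.
\]
Integrate over $0\leq s\leq t/2$ and compare with \eqref{eq:jensen}.
\end{proof}

\begin{lemma}\label{lem:uncertainty}
Fix $1<\beta<\beta^*$. There is $c>0$ with the following property. For all large $d$ there are $\epsilon>0$ and an operator $S$ with $\epsilon I\leq S\leq v_dI$ and $S+K\geq\epsilon I$, such that for all $g\in L^2(\rset^d)$,
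\[
\langle g,Sg\rangle\leq e^{-cd}\big(v_d\beta^{-d/2}\|g\|^2+\langle|g|,K|g|\rangle\big).
\]
\end{lemma}

\begin{proof}
Put $n=d/2$, $y=|k|^2/n^2$ and $x_1=1-\ln2$. Note that $\Phi(x_1)=\ln\beta^*<0.33$. With $\Gamma$ now denoting Euler's function,
\[
\hat K(k)/v_d=\Gamma(n+1)(2/|k|)^nJ_n(|k|)=\prod_i\big(1-|k|^2/j_{n,i}^2\big),
\]
where the $j_{n,i}$ are the positive zeros of $J_n$. We use the classical facts that $j_{n,1}>n$, that $|J_n|\leq1$, and that $n^{1/3}J_n(n)$ tends to a positive limit~\cite{Wat}. By Stirling's formula, $\Gamma(n+1)(2/n)^n\sim\sqrt{2\pi n}\,e^{-x_1n}$. The product formula shows that $\ln\hat K$ is concave in $y$ on $[0,1]$. So for large $d$,
\begin{equation}\label{eq:bessel}
\hat K\geq v_de^{-x_1ny}\quad(y\leq1),\qquad|\hat K|\leq v_d\,n\,e^{-x_1n}y^{-n/2}\quad(y\geq1).
\end{equation}

Choose constants $0<x<x_1$ and $0<y_0<y_1<1$ such that $\Phi_0=\Phi(xy_0)$ exceeds $\ln\beta$. With $t=x/n$, so that $e^{t\Delta}$ has multiplier $e^{-xny}$, define
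\[
S=v_d\,n\,\big(e^{-(x_1-x)n}e^{t\Delta}+e^{-n\Phi_0}I\big).
\]
For $1\leq y\leq2$ we have $\frac12\ln y\geq\frac12(\ln2)(y-1)\geq x(y-1)$. So by \eqref{eq:bessel}, the multiplier of the first term of $S$ is at least $|\hat K|$ in that range. For $y\geq2$ the second term is at least $2|\hat K|$, since $\Phi_0<0.33<x_1+\frac12\ln2$. For $y\leq1$ we have $\hat K>0$. Thus the operator inequalities hold for large $d$, with $\epsilon=\frac12v_dne^{-n\Phi_0}$.

Let $\|g\|=1$ and $f=|g|$, and define $h$ and $\kappa$ as in Lemma~\ref{lem:heat}. The heat kernel is positive, so
\[
\langle g,Sg\rangle\leq\Xi,\qquad\text{where}\quad\Xi=\langle f,Sf\rangle=v_d\,n\,\big(e^{-(x_1-x)n}h+e^{-n\Phi_0}\big).
\]
The measure $(2\pi)^{-d}|\hat f(k)|^2e^{-xny}\,dk$ has total mass $h$. Let $\bar y$ be the mean of $y$ under its normalisation, so that $2\kappa t/d=x\bar y$.

If $\bar y\geq y_0$, then Lemma~\ref{lem:heat} gives $h\leq e^{-n\Phi_0}$, and hence $\Xi\leq2v_dne^{-n\Phi_0}$.

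If $\bar y<y_0$, then by Markov's inequality the measure gives mass at least $(1-y_0/y_1)h$ to $\{y\leq y_1\}$. On that set $\hat K\geq v_de^{-(x_1-x)ny_1}e^{-xny}$, by \eqref{eq:bessel}. The multipliers of $S$ and $S+K$ are non-negative everywhere, so
\[
\langle f,Kf\rangle+\Xi\geq v_d(1-y_0/y_1)\,e^{-(x_1-x)ny_1}h .
\]
Substituting this bound on $h$ into the formula for $\Xi$ gives
\[
\Xi\leq\zeta\big(\langle f,Kf\rangle+\Xi\big)+v_dne^{-n\Phi_0},\qquad\text{where}\quad\zeta=\frac{n\,e^{-(x_1-x)(1-y_1)n}}{1-y_0/y_1}.
\]

In both cases $\Xi\leq2\zeta\langle f,Kf\rangle+2v_dne^{-n\Phi_0}$ for large $d$. The lemma follows, because $\zeta$ is exponentially small and $\Phi_0>\ln\beta$.
\end{proof}

We can now prove part (b). We may assume $\beta>1$, and the hypothesis reads $zv_d\leq\beta^{d/2}$. Take $S$ from Lemma~\ref{lem:uncertainty} and apply that lemma to $g=u\one_F$. By Lemma~\ref{lem:degree} and the bound $S\leq v_dI$, the hypothesis of Lemma~\ref{lem:trickle} holds with
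\[
\nu(s)=\min\{sv_d,\nu_0\},\qquad\nu_0=(4d+2)e^{-cd}.
\]
Then $\int_0^z\nu(s)\,ds/s\leq\nu_0\big(1+\ln(\beta^{d/2}/\nu_0)\big)$, which tends to $0$ as $d\to\infty$. So $\gamma(z)\geq1-o(1)$, and Theorem~\ref{thm:spheres} is proved.

The constant $\beta^*$ enters only through Lemma~\ref{lem:uncertainty}. A heuristic calculation, with $g$ concentrated near a sphere of radius $\sqrt3/2$, indicates that this lemma fails for $\beta>3/2$. We have not been able to decide whether it holds for all $\beta<3/2$.

\section{The original algorithm (Proof of Theorem~\ref{thm:prs})}\label{sec:prs}

In our scaling, the algorithm of~\cite{GJ} starts from a Poisson process $P_0$ of intensity $z$ on $\Lambda_0$. Let $B_t$ be the set of points of $P_t$ that are at distance less than $1$ from another point, and let $S_t=\Lambda_0\setminus\Lambda_0^{B_t}$. Then $P_{t+1}$ consists of $P_t\setminus B_t$ and a fresh Poisson process on $S_t$. The algorithm halts when $B_t=\emptyset$, and we regard $P_t$ as constant from then on. By \cite[Lemma~3]{GJ}, given $B_t$, the set $P_t\setminus B_t$ has the hard spheres distribution on $\Lambda_0^{B_t}$.

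The analyses in~\cite{GJ,Wel} follow the number of overlapping pairs. We follow the total number of points instead.

Let $l_d$ be the volume of the intersection of two unit balls with centres at distance $1$. Join two points of $B_t$ if their distance is less than $1$. A component of this graph has $j\geq2$ points. Adding their unit balls along a spanning tree, we see that the union has volume at most $jv_d-(j-1)l_d\leq j(v_d-l_d/2)$. Hence
\[
z|S_t|\leq(1-c)|B_t|,\qquad\text{where}\quad c=1-z(v_d-l_d/2).
\]
We have $c>0$ if $\lambda\leq2^{-d}$. In the plane $l_2=2\pi/3-\sqrt3/2$, and $c>0$ exactly when $\lambda<3\pi/(8\pi+3\sqrt3)$. In both cases $\gamma(z)>0$, by Lemmas~\ref{lem:bochner} and~\ref{lem:certificate} respectively.

Let $\bar n(\Lambda)$ be the expected number of points under $\mu_\Lambda$, and put $\phi_t=\Ex|P_t|-\bar n(\Lambda_0)$. Then
\begin{equation}\label{eq:drop}
\phi_t-\phi_{t+1}=\Ex\big[|B_t|-z|S_t|\big]\geq c\Ex|B_t|.
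\end{equation}
By \eqref{eq:gnz}, $\bar n(\Lambda)=z\int_\Lambda\omega_\Lambda(D(x))\,dx$. So Lemma~\ref{lem:decay} shows that removing a unit ball from any region changes $\bar n$ by $O(1)$. Therefore
\begin{equation}\label{eq:compare}
|\phi_t|=\Big|\Ex\big[|B_t|+\bar n(\Lambda_0^{B_t})-\bar n(\Lambda_0)\big]\Big|\leq C\Ex|B_t|,
\end{equation}
with $C\geq1$ independent of $r$.

The sequence $\phi_t$ is bounded below, so \eqref{eq:drop} gives $\Ex|B_t|\to0$, and then \eqref{eq:compare} gives $\phi_t\to0$. As $\phi_t$ is non-increasing, it is non-negative. Now \eqref{eq:drop} and \eqref{eq:compare} give $\phi_{t+1}\leq(1-c/C)\phi_t$, and so
\[
\Ex|B_t|\leq\phi_t/c\leq(z|\Lambda_0|/c)\,(1-c/C)^t.
\]
The expected number of rounds is thus $O(\log r^{-1})$, and $\sum_t\Ex|B_t|=O(r^{-d})$.

For the runtime in the plane, let $Z_t$ be the number of overlapping pairs in $P_t$. The proof of \cite[Lemma~8]{GJ} gives an implementation of expected cost $O(r^{-2}+\sum_t\Ex Z_t)$. We have $\Ex Z_0=O(r^{-2})$. Every overlapping pair in $P_{t+1}$ contains a fresh point, and the retained points have intensity at most $z$ by \eqref{eq:gnz}. So $\Ex Z_{t+1}\leq\pi z^2\Ex|S_t|=O(\Ex|B_t|)$, and the total expected cost is $O(r^{-2})$. This proves Theorem~\ref{thm:prs}.

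\end{document}
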